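\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\partial}
\newcommand{\cK}{{\cal K}}
\newcommand{\cF}{{\cal F}}

\begin{document}

\title{\bf Codimension-2 brane inflation beyond the probe approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct a model of brane inflation in six-dimensional Salam-Sezgin supergravity in which the backreaction of all brane tensions is kept exactly. The internal space has four conical branes, one of which stabilises the volume modulus, and the inflaton is their cross-ratio. We derive its kinetic term and its leading classical potential. The Hubble-induced mass vanishes, and $\eta$ is of order $V_0/M_*^4$, the inflationary energy density in six-dimensional Planck units. No tuning of the warping is needed. For an open set of finite tensions, every spectral index in the range $1-2/N\le n_s<1-1/N$ is attained at leading order in $1/N$, where $N$ is the number of e-foldings. An example with a closed-form potential gives $n_s=0.968$--$0.974$ and $r\sim10^{-7}$, in agreement with current data. Slow roll ends without a waterfall field. We also show that the earlier scenario, a probe between two background branes, receives a self-energy correction of order one to $\eta$, however light the probe is.
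\end{abstract}

\section{Introduction}

In brane inflation the inflaton is the distance between branes in a compact space \cite{DT}. The main obstacle is the $\eta$ problem. Once the volume is stabilised, the response of the geometry to the branes usually gives the inflaton a mass of order the Hubble rate \cite{KKLMMT}. Perturbative stabilisation of the volume can remove part of this effect \cite{BQ}, but the full backreaction is rarely computable. Six-dimensional models with codimension-2 branes are simple enough that one can hope to compute it.

Lee and Papazoglou \cite{LP} proposed such a model in Salam-Sezgin supergravity \cite{SS}. A probe of tension $T_p$ moves between two background branes, with a potential $T_pW^4$ set by the warp factor $W$. Slow roll requires the background tensions to agree to within about $0.02\,T_p$. The backreaction of the probe is argued to be small, and the exit is modelled with a waterfall field.

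Later work has clarified several ingredients. Gallicchio and Mahbubani \cite{GM} computed the force between two probes on a sphere in Einstein-Maxwell theory. They found that only the $l=1$ harmonics contribute and that these give $\eta={\cal O}(1)$. They proposed to project these harmonics out and argued that the force should then vanish at finite tension too, but left the origin of the inflaton potential open. Burgess and van Nierop \cite{BvN} obtained the modulus potential of the two-brane background to first order in the dilaton couplings. Inflating solutions of the full six-dimensional equations were found in \cite{sculpt,gold}, with an additional scalar field as the inflaton. Those of \cite{gold} predict $r\gtrsim0.1$ in the regime where the spectrum can be computed, which is now excluded \cite{data}. Our starting point is an earlier observation of Redi \cite{Redi}: backgrounds with more than three branes have exact position moduli.

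In this paper we show that these moduli are natural inflatons. We take four branes, of which only the first couples to the dilaton. After the volume is stabilised at an energy density $V_0$, the cross-ratio $Z$ of the brane positions is governed by
\be
{\cal L}=\frac{M_P^2}{2}R-\cK\,|\de Z|^2-V_0\big[1-2\kappa\,G_{11}\big]~,\qquad \kappa\equiv\frac{V_0}{M_*^4}~. \label{main}
\ee
Here $\cK$ is a metric of Weil-Petersson type and $G_{11}$ is the regularised Green function of the internal space at the first brane. Both are exact in the tensions. The classical expansion parameter is $\kappa$, which is of order $H^2$ times the internal area and so must be small in any four-dimensional description. The potential comes from the stabilisation mechanism itself, and $\eta={\cal O}(\kappa)$.

The paper is organized as follows. Section 2 describes the backgrounds. Sections 3 and 4 derive the potential and the kinetic term. Section 5 treats slow roll, the comparison with data and the exit. Section 6 applies the same method to the probe scenario and estimates the neglected corrections, and Section 7 concludes. Three appendices contain the moduli space metric, the collision limit and the masses of the heavy scalars.

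\section{Model setup}

As in \cite{LP}, we set the hyperscalars and the two-form to zero. With the dilaton normalised to half of the one used there, the action is
\be
S=\int d^6x\sqrt{-g}\Big[\frac{M_*^4}{2}\big(R-(\de\phi)^2\big)-\frac14e^{\phi}F^2-2g^2M_*^8e^{-\phi}\Big]-\sum_i\int d^4x\sqrt{-g_4}\,T_i(\phi)~. \label{action}
\ee
Each brane may carry a constant localised flux $\Phi_i$. The field $F$ is the regular part of the field strength, so the $\Phi_i$ enter only through the quantisation condition $g\int F+g\sum_i\Phi_i=2\pi n$.

For constant tensions $T_i=2\pi M_*^4a_i$ there are unwarped Minkowski solutions \cite{ABPQ,Redi},
\be
ds^2=e^{-\psi}\eta_{\mu\nu}dx^\mu dx^\nu+e^{\psi}\gamma_{mn}dy^mdy^n~,\qquad \phi=\psi~,\qquad F=2gM_*^4\,{\rm vol}_\gamma~. \label{bg}
\ee
The constant $\psi$ is the modulus associated with the classical scaling symmetry. The metric $\gamma=e^{2\Omega}|dz|^2$ has Gauss curvature $k\equiv\ell^{-2}=4g^2M_*^4$ and a deficit angle $2\pi a_i$ at each brane position $z_i$. We use three known facts about it.

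First, suppose that there are at least three branes and that
\be
0<a_i<1~,\qquad \sum_ia_i<2~,\qquad a_j<\sum_{i\ne j}a_i\quad\text{for all }j~. \label{troy}
\ee
Then $\gamma$ exists and is unique for every choice of distinct points $z_i$ on the sphere \cite{Troy}.

Second, the Gauss-Bonnet theorem gives the area and the Planck mass,
\be
A=2\pi\ell^2\Big(2-\sum_ia_i\Big)~,\qquad M_P^2=M_*^4A~. \label{area}
\ee
Neither depends on the positions. The flux condition becomes $\pi(2-\sum_ia_i)+g\sum_i\Phi_i=2\pi n$, which fixes only $\sum_ia_i$.

Third, the nonzero eigenvalues $\Lambda$ of $-\nabla^2$, on functions bounded at the branes, satisfy
\be
\Lambda\ge2k~, \label{gap}
\ee
with equality possible only for the round sphere and the two-brane football (\cite{MW}, Proposition 13). Thus $\nabla^2+2k$ is invertible when there are three or more branes.

We take four branes at $(z_1,z_2,z_3,z_4)=(0,Z,1,\infty)$ and perturb their tensions,
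\be
T_i(\phi)=2\pi M_*^4a_i+u_i(\phi)~,\qquad U\equiv\sum_iu_i~.
\ee
The $a_i$ satisfy (\ref{troy}) and the flux condition, and need not be small. Any mismatch with the flux condition is contained in the $u_i$, which we count as ${\cal O}(\kappa)M_*^4$. We regularise each source $u_i$ by spreading it over a circle of fixed proper radius $\rho\ll\ell$ around the tip. Error estimates are understood up to powers of $\ln(\ell/\rho)$, the usual classical running of codimension-2 couplings \cite{GW}.

\section{The modulus potential}

The potential does not depend on $Z$ at first order in the $u_i$, so we have to work to second order.

\subsection{Integrating out the heavy fields}

The general configuration with a maximally symmetric four-dimensional metric $\tilde g$ can be written as
\be
ds^2=e^{-\psi+2w}\tilde g_{\mu\nu}dx^\mu dx^\nu+e^{\psi+2\sigma}\gamma_{mn}dy^mdy^n~,\quad \phi=\psi+\varphi~,\quad F=2gM_*^4(1+b)\,{\rm vol}_\gamma~.
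\ee
Here $w,\sigma,\varphi,b$ are functions of $y$. Integrals without a stated measure are taken with that of $\gamma$. We impose
\be
\int\varphi=0~,\qquad \int b=0~,\qquad \int e^{2w+2\sigma}=A~. \label{constr}
\ee
The first condition defines $\psi$ and the second is flux quantisation. The third makes $\tilde g$ the Einstein frame metric. No coupling of these fields to the four-dimensional curvature then remains, so Hubble-induced terms are included in the potential. That potential is the extremum over $w,\sigma,\varphi,b$, at fixed $\psi$ and $Z$, of the remaining part $-\int d^4x\sqrt{-\tilde g}\,E$ of the action \cite{Douglas}.

To find $E$, note that for a metric $W^2\tilde g+g_2$ the term $W^4R$ equals $W^2\tilde R+W^4R_2+12W^2(\nabla W)^2$ up to a total derivative. Also,
\[
\tfrac12\sqrt{g_2}R_2=\sqrt\gamma\,(k-\nabla^2\sigma)+2\pi\sum_ia_i\delta^2(y-y_i)~.
\]
The delta functions cancel the unperturbed tensions exactly. Completing the square in the flux and potential terms, we obtain
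\begin{align}
e^{2\psi}E={}&M_*^4\int e^{4w}\Big[-4\nabla w\cdot\nabla\sigma-6(\nabla w)^2+\tfrac12(\nabla\varphi)^2+kb\nonumber\\
&\qquad+\frac k2\Big((1+b)e^{\varphi/2-\sigma}-e^{\sigma-\varphi/2}\Big)^2\Big]+\sum_ie^{4w_i}u_i(\psi+\varphi_i)~, \label{E}
\end{align}
where a subscript $i$ denotes the value at the $i$-th brane.

The bulk part has no linear term, because $\int b=0$. Hence the fields are ${\cal O}(\kappa)$. We trade $b$ for $p=b+\varphi-2\sigma$ and expand in orthonormal eigenfunctions $Y$ of $-\nabla^2$. At second order, a mode with $\Lambda>0$ contributes to $e^{2\psi}E$ the amount
\be
M_*^4\Big[-4(\Lambda-2k)w\sigma-6\Lambda w^2+\frac\Lambda2\varphi^2+4kw(p-\varphi)+\frac k2p^2\Big]+4wJ+\varphi J'~, \label{mode}
\ee
with $J=\sum_iu_iY(z_i)$ and $J'=\sum_iu_i'Y(z_i)$.

The field $\sigma$ appears in (\ref{mode}) as a Lagrange multiplier. Since $\Lambda\ne2k$, it sets $w=0$. The $p$ equation then gives $p=0$, the $\varphi$ equation gives $\varphi=-J'/(M_*^4\Lambda)$, and the $w$ equation determines $\sigma$. The extremal value is $-J'^2/(2M_*^4\Lambda)$. It does not contain $J$, so the tensions produce no force. This extends the cancellation found in \cite{GM} for $l\ge2$ to all the non-constant modes of the backreacted geometry.

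For the constant mode, (\ref{constr}) gives $\varphi=b=0$ and $\sigma=-w+{\cal O}(\kappa^2)$. Its contribution is $4wU+2kAM_*^4w^2$, with extremum $-2U^2/(kAM_*^4)$. Summing over the modes,
\be
V(\psi,Z)=e^{-2\psi}\Big[U-\frac{2U^2}{kAM_*^4}-\frac1{2M_*^4}\sum_{i,j}u_i'u_j'\,G_{ij}(Z)\Big]+{\cal O}(\kappa^3)M_*^4~. \label{Vfull}
\ee
Here $G$ is the Green function of zero mean with $-\nabla^2G=\delta-1/A$, and $G_{ij}$ is its average over the circles around $z_i$ and $z_j$. For small $\rho$, the radius enters only through an additive term $\ln(\ell/\rho)/[2\pi(1-a_i)]$ in $G_{ii}$. By (\ref{area}), only the last term in the bracket depends on $Z$.

\subsection{The stabilisation of the volume}

Let $e^{-2\psi}U(\psi)$ have a local minimum of positive height $V_0$. By a shift of $\phi$, absorbed in $g$ and $F$, we place it at $\psi=0$. The kinetic term of the modulus is $-M_P^2(\de\psi)^2$ \cite{LP}. With $H^2=V_0/3M_P^2$, we have at the minimum
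\be
U'=2V_0~,\qquad \frac{m_\psi^2}{H^2}=\frac32\Big(\frac{U''}{V_0}-4\Big)~. \label{stab}
\ee
The modulus is heavy for $U''\gg V_0$. The second-order terms shift it by ${\cal O}(\kappa)$, which changes $V$ only at third order.

From now on we take $u_2=u_3=u_4=0$. Then (\ref{stab}) fixes the dilaton charge of the first brane to be $u_1'=2V_0$. Absorbing a $Z$-independent correction in $V_0$, we find
\be
V(Z)=V_0\big[1-2\kappa\,G_{11}(Z)+{\cal O}(\kappa^2)\big]~. \label{V}
\ee

The result does not depend on the shape of the stabilising function, and it does not need $U''$ to be small. To see this, use $\hat\psi=\psi+\varphi_1$ as the modulus. The brane term in $E$ becomes $e^{-2\hat\psi}U(\hat\psi)e^{4w_1+2\varphi_1}$. The same calculation then gives (\ref{Vfull}) with $u_1'$ replaced by $2U$, and only the value of $U$ has to be small.

\section{The action for the moving branes}

\subsection{The kinetic term}

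At finite tension the kinetic energy of a brane resides in the deformation of the geometry around it. In Appendix A we reduce the Einstein-Hilbert action for slowly varying $Z$ and find
\be
\cK=\pi^2M_*^4\left[\int d^2z\,e^{-2\Omega}|q|^2\right]^{-1}~,\qquad q(z)=\frac{Z(Z-1)}{z(z-1)(z-Z)}~, \label{K}
\ee
where $d^2z=d{\rm Re}z\,d{\rm Im}z$. There is no kinetic mixing with $\psi$ at this order, and the $u_i$ give relative corrections ${\cal O}(\kappa)$. Eq.~(\ref{K}) is the positive-curvature counterpart of the metric of \cite{TZ}. Together with (\ref{V}), it establishes (\ref{main}).

For $a_2\to0$ the integral is dominated by $z\simeq Z$ and tends to $\pi e^{-2\Omega_0(Z)}/a_2$, where $\Omega_0$ refers to the three-brane background. Then $\cK\to\frac12T_2e^{2\Omega_0}$, which is the Nambu-Goto kinetic term of a probe.

\subsection{Branes at short distance}

Suppose that $a_1+a_2<a_3+a_4$. As $Z\to0$, the proper distance $d$ between the first two branes goes to zero. In Appendix B we show that for $\rho\ll d\ll\ell$ the canonical radial field is $\chi=\sqrt\mu\,d$ and that
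\be
V\simeq V_0\big[1+\kappa\beta\ln(d/\ell)\big]+{\rm const}~, \label{log}
\ee
where
\be
\mu=2M_*^4\,\frac{\sin\pi a_1\sin\pi a_2}{\sin\pi(a_1+a_2)}~,\qquad \beta=\frac{a_2}{\pi(1-a_1)(1-a_1-a_2)}~. \label{mubeta}
\ee
The branes attract, because the dilaton field of the first is distorted by the cone of the second. This is the scalar analogue of the self-force on a charge near a cosmic string \cite{Linet}.

The value of $\mu$ can be checked independently. Two conical sources with relative rapidity $u$ have a total deficit $2\pi a$ given by $\cos\pi a=\cos\pi a_1\cos\pi a_2-\sin\pi a_1\sin\pi a_2\cosh u$ \cite{DJH}. For small $u$ this gives $2\pi M_*^4(a-a_1-a_2)=\frac12\mu u^2$, with the same $\mu$.

\section{Inflation on the moduli space}

The metric $\gamma$ is proportional to $\ell^2$. Therefore $\cK/M_P^2$ and the derivatives of $G_{11}$ depend only on $Z$ and the $a_i$. On any compact region of the moduli space, and for all tensions allowed by (\ref{troy}), eq.~(\ref{main}) gives
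\be
\epsilon={\cal O}(\kappa^2)~,\qquad \eta={\cal O}(\kappa)~.
\ee
Slow roll thus follows from $\kappa=3H^2A\ll1$ alone.

\subsection{Slow-roll inflation at finite tension}

We now determine which spectra occur. Consider the tensions that satisfy (\ref{troy}) and
\be
a_3-a_1>|a_2-a_4|~. \label{open}
\ee
This is an open set. Up to relabelling, it contains every configuration in which the stabilising brane is strictly the lightest.

Complex conjugation of $Z$ is a symmetry of (\ref{main}). The interval $0<Z<1$ is therefore both a geodesic and a gradient line, and motion along it is a single-field trajectory. The number of e-foldings is even in ${\rm Im}Z$. By the $\delta N$ formula \cite{SaSt}, the transverse fluctuation does not contribute to the curvature perturbation at linear order.

Let $s=\chi/M_P$ be the arc length from $Z=0$, and write $V=V_0[1+\kappa v(s)]$ with $v=-2G_{11}$. Condition (\ref{open}) is equivalent to the pair $a_1+a_2<a_3+a_4$ and $a_1+a_4<a_2+a_3$. So (\ref{log}) applies at both ends of the interval: the first brane meets the second at $Z=0$, and it meets the fourth at $Z=1$. Hence $v\to-\infty$ at both ends. It follows that $v'$ has a first zero $s_0$ and is positive on $(0,s_0)$.

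Near $s=0$ we have $v\simeq\beta\ln s$. Slow roll ends at $s_e=\sqrt{\kappa\beta}$, where $\eta=-1$. The standard formulae \cite{LR} give
\be
N=\frac{I(s)}{\kappa}~,\qquad I(s)\equiv\int_0^s\frac{ds}{v'}~,\qquad n_s=1+2\kappa v''=1-\frac{\cF(s)}{N}~,\qquad \cF\equiv-2Iv''~. \label{sr}
\ee
We have dropped $I(s_e)/\kappa\simeq\frac12$ in $N$, and terms of order $\kappa^2$ in $n_s$. The function $\cF$ is continuous and independent of $\kappa$. As $s\to0$, $I\simeq s^2/2\beta$ and $\cF\to1$, the familiar value for a logarithmic potential \cite{DSS}.

We claim that $\cF$ exceeds 2 somewhere on $(0,s_0)$. Suppose that it does not. Then
\be
(Iv')'=1-\tfrac12\cF\ge0~,
\ee
so $(\ln I)'=1/(Iv')$ is non-increasing and $I$ stays bounded as $s\to s_0$. But $v$ is smooth at $s_0$, so $v'\le{\rm const}\cdot(s_0-s)$ and $I$ diverges there. This contradiction proves the claim.

By continuity, $\cF$ takes every value in $(1,2]$. Choose a point $s_*$ with the desired value and set $\kappa=I(s_*)/N$. Then $s_*$ is the point of horizon exit, and the expansion in $\kappa$ becomes an expansion in $1/N$. We conclude that {\it for all tensions satisfying (\ref{troy}) and (\ref{open}), every spectral index in the range}
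\be
1-\frac2N\le n_s<1-\frac1N \label{range}
\ee
{\it is attained at leading order in $1/N$}. The amplitude and the tensor-to-scalar ratio are
\be
A_s=\frac{(M_*/M_P)^4}{12\pi^2\kappa\,v'^2}~,\qquad r=\frac{8(Iv')^2}{N^2}~,
\ee
evaluated at $s_*$. The amplitude fixes $M_*$ and places no further condition on the $a_i$ or on $\kappa$.

\subsection{An example in closed form}

Condition (\ref{open}) is sufficient for (\ref{range}) but not necessary. An elementary example outside it is
\be
a_1=1-\lambda~,\qquad a_3=a_4=\tfrac12~,\qquad a_2\ll\lambda,\,1-\lambda~.
\ee
Without the second brane, the internal space is the football $\ell^2(d\theta^2+\lambda^2\sin^2\theta\,d\omega^2)$ divided by $(\theta,\omega)\to(\pi-\theta,-\omega)$. The first brane is at the pole, and the third and fourth are at the fixed points on the equator. In units $\ell=1$,
\be
A=2\pi\lambda~,\qquad G(z_1,y)=-\frac1A\ln\sin\theta+{\rm const}~.
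\ee

Adding the second brane multiplies the metric by $e^{2\varsigma}$, where $(\nabla^2+2)\varsigma=-2\pi a_2\delta_2$ to first order in $a_2$. This affects $G_{11}$ in two ways. The regulating circle now has radius $\rho e^{-\varsigma(z_1)}$ in the old metric, and the condition of zero mean refers to the new measure. Since $\int\varsigma=-\pi a_2$ does not depend on the position of the brane,
\be
\delta G_{11}=\frac{\varsigma(z_1)}{2\pi\lambda}-\frac4A\int G(z_1,y)\,\varsigma=\frac1{A^2}\int\varsigma\,\big(A\delta_1+4\ln\sin\theta\big)+{\rm const}~.
\ee
The function
\be
h(\theta)=2\ln\sin\theta-\cos\theta\,\ln\tan\frac\theta2
\ee
is defined on the quotient, and its derivatives are
\be
h'=\cot\theta+\sin\theta\,\ln\tan\frac\theta2~,\qquad h''=-\cot^2\theta+\cos\theta\,\ln\tan\frac\theta2~.
\ee
It satisfies $(\nabla^2+2)h=A\delta_1+4\ln\sin\theta$. Integrating by parts gives $\delta G_{11}=-2\pi a_2h(\theta)/A^2+{\rm const}$, where $\theta$ is now the position of the second brane. Hence
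\be
V=V_0+\tfrac12T_2\,c^2\,h(\theta)~,\qquad c\equiv\frac{\kappa}{\pi\lambda}=6H^2\ell^2~. \label{Vh}
\ee
All dependence on the position disappears at $a_2=0$, so the neglected position-dependent terms are smaller by a further factor of $a_2$ or $\kappa$.

We can check (\ref{Vh}) directly in six dimensions. The dilaton profile is $\phi=c\ln\sin\theta+{\rm const}$. The traceless internal Einstein equation reads $W''-\cot\theta\,W'=-\frac14\phi'^2$ at leading order. Its solution that is even about the equator is $W=1+c^2h/8$, and $T_2W^4$ reproduces the position dependence of (\ref{Vh}). The expansion of the universe thus induces a warping of order $H^4\ell^4$ only, although the dilaton varies at order $H^2\ell^2$.

The potential has a quartic maximum at the equator, where $h\simeq-\frac16\cos^4\theta$, and it falls logarithmically towards the pole. With $\chi=\sqrt{T_2}\,\ell\,\theta$ we obtain
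\be
\eta=c\,h''~,\qquad \epsilon=\frac{T_2}{4V_0}c^3h'^2~,\qquad N=\frac{\tilde I(\theta)}{c}~,\qquad \tilde I\equiv\int_0^\theta\frac{d\theta}{h'}~.
\ee
Here $\cF=-2\tilde Ih''$ tends to 1 at the pole and to 3 at the equator.

\subsection{Comparison to the observations}

The combination of Planck, ACT, SPT and BICEP/Keck gives $n_s=0.9682\pm0.0032$ and $r<0.034$ (95\% CL). Adding DESI shifts the index to $0.9728\pm0.0029$ \cite{data}. Both central values lie inside (\ref{range}) for $50\le N\le60$.

For the example we take $N=53$. We also take $V_0=T_2$, so that inflation is driven by the tension of the moving brane, as in \cite{LP}. Evaluating $\tilde I$ by Simpson's rules with step $0.1$ gives the following values.

\begin{center}
\begin{tabular}{c|ccc|ccc}
$\theta_*$ & $h'$ & $h''$ & $\tilde I$ & $c$ & $n_s$ & $r$\\ \hline
0.4 & 1.744 & $-7.064$ & 0.098 & $1.8\times10^{-3}$ & 0.974 & $0.8\times10^{-7}$\\
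0.5 & 1.176 & $-4.549$ & 0.168 & $3.2\times10^{-3}$ & 0.971 & $1.8\times10^{-7}$\\
0.6 & 0.799 & $-3.105$ & 0.272 & $5.1\times10^{-3}$ & 0.968 & $3.4\times10^{-7}$
\end{tabular}
\end{center}

The middle row is within $1\sigma$ of both determinations. All three rows are within $2\sigma$ of both, although $c$ varies by almost a factor of three. For the middle row the running is $dn_s/d\ln k=-2c^2h'h'''\simeq-4\times10^{-4}$. Any initial position with $\theta>\theta_*$ gives enough inflation, and such positions cover $88\%$ of the internal space.

For the same row, $A_s=2.1\times10^{-9}$ and $\lambda=\frac12$ give
\be
H\simeq1.0\times10^{11}\,{\rm GeV}~,\qquad \ell^{-1}\simeq4.5\times10^{12}\,{\rm GeV}~,\qquad M_*\simeq2.5\times10^{15}\,{\rm GeV}~. \label{scales}
\ee
The expansion parameters are $\kappa\simeq5\times10^{-3}$ and $a_2\simeq8\times10^{-4}$. Including the logarithm, $c\ln(M_*\ell)\simeq0.02$.

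\subsection{The exit from inflation}

In the logarithmic region the equation of motion is $\ddot s+3H\dot s+3H^2s_e^2/s=0$. It contains no small parameter when written in terms of $s/s_e$ and $Ht$. The branes therefore collide within about a Hubble time of reaching $s_e$. In the example, slow roll ends at $d_e=\sqrt c\,\ell\simeq30/M_*$, while the branes are still well separated. No waterfall field is needed to end it.

The collision itself depends on the structure of the cores. We assume that the two branes bind, conserving their localised flux and releasing an energy density $E_b$. Then $U\to U-E_b$. As an illustration, take
\be
U=E_b+\tfrac12m^4(\phi-\phi_*)^2~.
\ee
The minimum (\ref{stab}) exists for $m^4>8E_b$, and $V_0\simeq E_b$ for $m^4\gg E_b$. After the collision there is a Minkowski vacuum at $\phi=\phi_*$. It has three branes and hence no position moduli. The vanishing of its energy is the usual tuning of the cosmological constant. The case $V_0\simeq T_2$ describes a brane that is absorbed completely.

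\section{The size of the backreaction}

\subsection{A probe between two branes}

Let us apply (\ref{mode}) to the geometry of \cite{LP}. This is a football with $a_1=a_2=1-\lambda$ and $kA=4\pi\lambda$, together with a probe $u_p=T_p$ at polar angle $\theta$. Now the bound (\ref{gap}) is saturated, by $Y=\sqrt{3/A}\cos\theta$. For this mode $\sigma$ is pure gauge and drops out of (\ref{mode}), so it no longer forces $w$ to vanish. Eliminating $p$ and $\varphi$ leaves
\be
-24kM_*^4w^2+(4J+2J')w-\frac{J'^2}{4kM_*^4}~. \label{l1}
\ee
No other mode depends on the position of the probe. Extremising over $w$, we find
\be
V=V_0+\frac{(D+T_p\cos\theta)^2}{8\pi\lambda M_*^4}~,\qquad D=T_1-T_2+\tfrac12(u_1'-u_2')~. \label{dipole}
\ee
The term linear in $T_p$ is the potential $T_pW^4$ of \cite{LP}. The quadratic term is the self-energy of the probe. For $V_0=T_p$ and $\chi=\sqrt{T_p}\,\ell\,\theta$,
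\be
\eta=\eta_0\cos\theta-\cos2\theta~,\qquad \eta_0=-D/T_p~.
\ee
Ref.~\cite{LP} keeps the first term and chooses $\eta_0\simeq-0.02$. The second term is of order one for any $T_p$. With it, the probe leaves the pole quickly and settles at $\cos\theta=\eta_0$. This equilibrium exists for $|D|<T_p$, in agreement with (\ref{troy}) for three branes.

Stiffer dilaton potentials on the branes do not remove the effect. Of the coefficient 24 in (\ref{l1}), only 4 comes from eliminating $\varphi$, and a positive brane mass for $\varphi$ can only reduce this part. The self-energy is then multiplied by a factor between 1 and $6/5$. With the dilaton frozen and $\lambda=1$, the cross term between two probes of tension $T$ becomes $3T^2\cos\theta/(10\pi M_*^4)$. This is exactly the Einstein-Maxwell result of \cite{GM}, and it provides a further check of (\ref{mode}).

\subsection{Other corrections}

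Dilaton charges on the other branes are covered by (\ref{Vfull}). For finite tensions, charges of order $V_0$ change the shape of the potential but preserve $\eta={\cal O}(\kappa)$. For the light brane of Section 5.2, a charge adds $u_2'c\ln\sin\theta$ to (\ref{Vh}). The table therefore requires $|u_2'|\ll cT_2$.

Higher-derivative and quantum corrections lie outside (\ref{action}), and we only estimate them. The background (\ref{bg}) is locally homogeneous and has fixed area, so local operators evaluated on it do not depend on $Z$. They act as additional sources of relative size $(M_*\ell)^{-2}$. For (\ref{scales}) this is $3\times10^{-6}$, well below $c$. The position-dependent Casimir energy is of order $a_2/d^4$ on dimensional grounds. Its ratio to $\frac12T_2c^2$ is $[\pi c^2(M_*d)^4]^{-1}$. Before loop factors, this is below $10^{-5}$ at horizon exit and about $0.03$ at the end of slow roll.

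\section{Conclusion}

We have derived the effective action for the position modulus of four codimension-2 branes in Salam-Sezgin supergravity. It is exact in the tensions and of leading order in $V_0/M_*^4$. Two geometric facts remove the Hubble-induced mass: the internal area does not depend on the brane positions, and $2k$ is not an eigenvalue of the Laplacian. The second fact fails for two background branes, which is why a probe between them has $\eta={\cal O}(1)$. With four branes, the remaining potential is the dilaton self-energy of the stabilising brane. It supports slow roll, can reproduce the observed tilt, and drives the branes to a collision.

The assumptions are the following:
\begin{itemize}
\item The hyperscalars and the two-form are not excited.
\item One brane breaks the scaling symmetry and stabilises the volume, while the others respect it to the accuracy given in Section 6.2.
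\item The brane cores have a fixed proper size, much smaller than their separation.
\item The colliding branes bind with an energy density $E_b\ll M_*^4$, and the final vacuum energy is tuned to zero.
\end{itemize}

For four heavy branes we have shown that the range (\ref{range}) is attained, but we have not evaluated the required $\kappa$, which needs the four-point solution of the Liouville equation. A microscopic description of the merger and of reheating also remains to be given.

\appendix
\numberwithin{equation}{section}

\section{The metric on the moduli space}

We let $Z$ depend on $x^\mu$ and replace the internal metric by $e^{2\Omega}|dz-\xi\,dZ|^2$. Writing $\de=\de_z$, we choose
\be
\xi=\frac4k\,e^{-2\Omega}\,\de_Z\bar\de\Omega~,
\ee
which is the horizontal lift known from families of K\"ahler-Einstein metrics \cite{Schu}. Near a brane, with $\zeta=z-z_i$, the Liouville equation $4\de\bar\de\Omega=-ke^{2\Omega}$ gives
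\be
\Omega=-a_i\ln|\zeta|+c_0+{\rm Re}(c_1\zeta)-\frac{ke^{2c_0}}{4(1-a_i)^2}|\zeta|^{2-2a_i}+\dots~.
\ee
Hence $\xi=1$ at $z=Z$, and the vector field $\xi\de$ vanishes at the other branes. All the branes are comoving with this flow.

The Liouville equation also gives
\be
\de_Ze^{2\Omega}+\de(e^{2\Omega}\xi)=0~,\qquad \bar\de\xi=\frac4ke^{-2\Omega}\,\overline{\de_{\bar Z}t}~,\qquad t\equiv\de^2\Omega-(\de\Omega)^2~.
\ee
The first relation says that the deformation of the metric is traceless, so that it equals $e^{2\Omega}\bar\de\xi\,dZ\,d\bar z^2+{\rm c.c.}$ The function $t$ is meromorphic in $z$, and the coefficients of its double poles are fixed by the $a_i$. Thus $\de_{\bar Z}t$ is a quadratic differential with at most simple poles at the four branes, and it is proportional to $q$. The deformation is therefore also transverse.

It follows that the mixed Einstein equations hold at first order in derivatives. The area form is preserved, so the same is true of the Maxwell equation and the Bianchi identity. The heavy fields are sourced only at second order in derivatives and affect the action at fourth order.

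Since $q$ has unit residue at $Z$, integration by parts gives $\int d^2z\,q\,\bar\de\xi=-\pi$. This fixes the normalisation,
\be
\bar\de\xi=-\pi\,e^{-2\Omega}\,\bar q\,\Big/\int d^2z\,e^{-2\Omega}|q|^2~.
\ee
For a traceless deformation the Einstein-Hilbert term reduces to
\be
-\frac{M_*^4}{8}\int\gamma^{mp}\gamma^{nq}D_\mu\gamma_{mn}D^\mu\gamma_{pq}=-M_*^4\,|\de_\mu Z|^2\int d^2z\,e^{2\Omega}|\bar\de\xi|^2~,
\ee
where $D_\mu$ is the comoving derivative. The last two equations give (\ref{K}).

\section{The collision limit}

Write $a_{12}=a_1+a_2$. If $a_{12}<a_3+a_4$, the triple $(a_{12},a_3,a_4)$ satisfies (\ref{troy}). Factor the conical singularities out of $e^{2\Omega}$. The coefficient in the resulting Liouville equation is continuous at $Z=0$ in $L^p$ for some $p>1$, and the linearised operator is invertible there by (\ref{gap}). By the implicit function theorem and uniqueness, the regular factor converges uniformly to that of the three-brane metric. For small $z$ and $Z$ we therefore have
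\be
e^{\Omega}\simeq C\,|z|^{-a_1}|z-Z|^{-a_2}~,
\ee
with a constant $C$. The metric has a complete asymptotic expansion in this limit \cite{MZ}, so the leading terms below may be differentiated.

Integrating along the segment from $0$ to $Z$ gives
\be
d\simeq C\,|Z|^{1-a_{12}}\,\frac{\Gamma(1-a_1)\Gamma(1-a_2)}{\Gamma(2-a_{12})}~. \label{d}
\ee
The integral in (\ref{K}) is dominated by $|z|\sim|Z|$, since the region $|z|\gtrsim1$ contributes only ${\cal O}(|Z|^2)$. Rescaling $z$ by $Z$ turns it into the complex beta integral,
\be
\int d^2z\,e^{-2\Omega}|q|^2\simeq\frac{\pi|Z|^{2a_{12}}}{C^2}\,\frac{\Gamma(a_1)\Gamma(a_2)\Gamma(1-a_{12})}{\Gamma(1-a_1)\Gamma(1-a_2)\Gamma(a_{12})}~.
\ee
Using $\Gamma(a)\Gamma(1-a)=\pi/\sin\pi a$, we find $\cK|\dot Z|^2=\frac12\mu\dot d^2$ for radial motion, with $\mu$ as in (\ref{mubeta}).

The Green function $G$ differs from that of the round sphere by averages of the latter with respect to the area measure of $\gamma$. These averages converge as $Z\to0$. Near the origin, $G(z,z')+\frac1{2\pi}\ln|z-z'|$ therefore has a finite limit. The circle of proper radius $\rho$ around the first brane lies at $|z|^{1-a_1}=(1-a_1)\rho\,|Z|^{a_2}/C$. Hence
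\be
G_{11}\simeq-\frac{a_2}{2\pi(1-a_1)}\ln|Z|+{\rm const}~.
\ee
With (\ref{V}) and (\ref{d}), this gives (\ref{log}).

\section{The heavy scalars}

We check that the modes eliminated in Section 3 are massive. For a harmonic with $\Lambda>2k$, choose the gauge in which the perturbation has no $\mu m$ components and its internal part is pure trace. The traceless internal Einstein equation sets the trace of the four-dimensional perturbation to zero. The dilaton, internal trace and Maxwell equations become
\be
(\Box-\Lambda)\varphi=kp~,\qquad (\Box-\Lambda)\sigma=-\frac k2(p+2b)~,\qquad \Box b=\Lambda p~.
\ee
Set $\Box=m^2$ and $y=m^2-\Lambda$. Then either $y=0$ or $y^2-2ky-4k\Lambda=0$. With $\Lambda=k\nu(\nu+1)$, the masses take the form known from the football \cite{PRS},
\be
m^2\ell^2=\nu(\nu-1)~,\quad \nu(\nu+1)~,\quad (\nu+1)(\nu+2)~.
\ee
They are positive because $\nu>1$. The heavy constant mode has $m^2\ell^2=2$. At fixed tensions, all these modes therefore have $H^2/m^2={\cal O}(\kappa)$.

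\end{document}
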